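\documentclass[10pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{remark}[equation]{Remark}
\newcommand{\C}{\mathbb{C}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\hr}{\mathfrak{h}^{\mathsf{reg}}}
\newcommand{\hh}{\mathsf{H}}
\newcommand{\e}{\mathbf{e}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\dd}{\mathcal{D}}
\newcommand{\da}{\mathcal{D}_{\mathcal{A}}}
\newcommand{\oo}{\mathcal{O}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\pp}{\mathfrak{p}}
\newcommand{\bp}{\mathbf{p}}
\newcommand{\bL}{\mathbf{L}}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Hom}{Hom}
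\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Frac}{Frac}
\DeclareMathOperator{\Nil}{Nil}

\begin{document}
\centerline{\Large\bf DIFFERENTIAL OPERATORS ON QUASI-INVARIANTS}
\vskip 2pt
\centerline{\Large\bf OF LOCUS CONFIGURATIONS}
\vskip 4mm
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}\noindent
Berest, Etingof and Ginzburg proved that the differential operators on the quasi-invariants $Q$ of a Coxeter group form a simple algebra, which is Morita equivalent to the Weyl algebra, generated by $Q$ and its Fourier dual $Q^\flat$, and projective of rank one over $Q\otimes Q^\flat$. We extend their theorem to arrangements with no reflection symmetry.

To every generalized locus configuration, linear or affine, we attach an algebra of differential operators. We show that it is simple and Morita equivalent to the underlying rational Cherednik algebra whenever the latter is simple. For a linear configuration with finitely generated $Q$, it is generated by $Q$ and $Q^\flat$ and is Cohen--Macaulay over $Q\otimes Q^\flat$.

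For integral multiplicities, projectivity over $Q\otimes Q^\flat$ holds exactly for the Baker--Akhiezer configurations. We deduce that the quasi-invariants of an arbitrary arrangement are Gorenstein if and only if it has a Baker--Akhiezer function, and that this function never vanishes at the origin.
\end{abstract}

\centerline{\bf Table of Contents}
\begin{center}\footnotesize
\begin{tabular}{rl}
1.& Introduction\\
2.& Unipotent modules over the spherical subalgebra\\
3.& Locus configurations and quasi-invariants\\
4.& Simplicity and Morita equivalence\\
5.& The $Q\otimes Q^\flat$-module structure on differential operators\\
6.& Gorenstein algebras of quasi-invariants\\
7.& General shift operators\\
8.& Appendix: Finite generation of quasi-invariants
\end{tabular}
\end{center}

\section{Introduction}

Let $\h$ be an $n$-dimensional complex vector space with a nondegenerate symmetric bilinear form, and let $W\subset O(\h)$ be a finite Coxeter group, possibly trivial, with root system $R$. A $W$-invariant function $c:R\to\C$ determines a rational Cherednik algebra $\hh_c$, see \cite{EG}. For $W=1$ this is the Weyl algebra $\dd(\h)$. Adding to the mirrors of $W$ a finite $W$-stable set $\A$ of hyperplanes $H=\{t_H=0\}$, with positive integral multiplicities $m_H$, one obtains a deformed Calogero--Moser operator
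\begin{equation}\label{L}
L=L_0-\sum_{H\in\A}\frac{m_H(m_H+1)}{t_H^2},\qquad
L_0=\Delta-\sum_{\beta\in R_+}\frac{c_\beta(c_\beta+1)(\beta,\beta)}{(\beta,x)^2}.
\end{equation}
One calls $\A$ a \emph{locus configuration of type $W$} if the potential of $L$ is even to order $2m_H$ in the direction normal to each $H$. This notion is due to Chalykh, Feigin and Veselov \cite{CFV} for $W=1$, and to Berest and Chalykh \cite{BC2} in general. The $W$-invariant polynomials with the same evenness property form the algebra $Q$ of \emph{quasi-invariants}.

The basic example with $W=1$ is the set of mirrors of a Coxeter group, with invariant multiplicities. For it, the main theorem of Berest, Etingof and Ginzburg \cite{BEG} says that the algebra $\dd(Q)$ of differential operators is simple and Morita equivalent to $\dd(\h)$, that it is generated by $Q$ and a commutative algebra $Q^\flat\simeq Q$ of quantum integrals, and that it is a projective $Q\otimes Q^\flat$-module of rank one. Their proof rests on the representation theory of the Cherednik algebra of the whole arrangement. A general locus configuration has no such algebra.

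In this paper we attach an algebra $\da$ to any locus configuration. It turns out to consist of all $W$-invariant differential operators with rational coefficients that are killed by a power of $\ad L$. For $W=1$ it is the ring of differential operators on a rank one $Q$-module $U$, which is free in the Coxeter case. Our main result, Theorem \ref{morita}, says that \emph{$\da$ is simple and Morita equivalent to $\hh_c$ as soon as $\hh_c$ is simple}. This hypothesis is clearly necessary, and it is automatic for $W=1$. The hyperplanes need not be real and need not pass through the origin.

For linear configurations we show that $Q$ is finitely generated exactly when the form is nondegenerate on all intersections of the hyperplanes, as it is for real configurations. In that case \emph{$\da$ is generated by $Q$ and $Q^\flat$ and is a maximal Cohen--Macaulay $Q\otimes Q^\flat$-module of rank $|W|$} (Theorem \ref{bimod}). For $W=1$ we compute the dimensions of all its fibres. It is projective if and only if $\A$ has a Baker--Akhiezer function $\phi$ in the sense of Chalykh and Veselov \cite{CV}, and then the four assertions of \cite{BEG} hold for $\dd(Q)$ unchanged. As a consequence, \emph{the quasi-invariants of an arbitrary linear arrangement are Gorenstein if and only if $\phi$ exists, and one always has $\phi(0,0)\ne0$} (Theorem \ref{gor}).

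Several extensions of \cite{BEG} are known. Berest and Chalykh \cite{BC1} proved simplicity and Morita equivalence for complex reflection groups. In \cite{BC2}, the work closest to ours, they constructed shift operators and quantum integrals for all locus configurations, and proved that the associated ideals of $\e\hh_c\e$ are reflexive. What we add at that point is projectivity. Ben-Zvi and Nevins \cite{BN} proved Morita equivalence for any variety with smooth bijective normalization, provided it is Cohen--Macaulay. For quasi-invariants that property is automatic in the plane (see \cite{BZ}). In higher dimension it has been established family by family: for Coxeter groups \cite{EG2}, for the deformed root systems $A_n(m)$ and $C_n(m,l)$ \cite{FV}, and for some related algebras \cite{ER}. The Gorenstein property was known for Coxeter groups \cite{EG2}, for $A_n(m)$ (Feigin's appendix to \cite{ER}) and for some planar configurations. Feigin and Johnston \cite{FJ} proved its equivalence with the existence of $\phi$ for planar arrangements having at most one multiplicity above $1$. The inequality $\phi(0,0)\neq0$ had been checked in the known examples, and is a standing assumption in \cite{FHV}.

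Here is the plan of the paper. Section 2 contains the key step, a projectivity criterion for modules over $\e\hh_c\e$. The idea is that the obstructions to projectivity have characteristic varieties stable under the free motion $(x,\xi)\mapsto(x+s\xi,\xi)$, and this forces those varieties into proper symplectic subspaces, where they cannot be coisotropic. The algebra $\da$ is defined in \S3 and studied in \S\S4--5, and \S6 treats the Gorenstein property. In \S7 we prove a companion theorem for arbitrary shift operators over complex reflection groups, which covers the setting of \cite{BC1}. The Appendix deals with finite generation and uses only the definitions of \S3.

\section{Unipotent modules over the spherical subalgebra}

In this section $W\subset GL(\h)$ may be any finite complex reflection group. Put $P=\C[\h]^W$ and $K=\C(\h)^W$. Then $\dd(K)$ is the algebra of $W$-invariant differential operators on $\h$ with rational coefficients. We write $\sigma(u)$ for the principal symbol of $u$, a function of $(x,\xi)\in\h\times\h^*$.

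Let $B\subset\dd(K)$ be the image of the spherical subalgebra $\e\hh_c\e$ in the Dunkl representation. We use the following standard facts, see \cite{EG}, \cite[\S\S3--4]{BEG}, \cite[\S3]{BC1}.
\begin{itemize}
\item One has $\gr B=\C[\h\times\h^*]^W$, both for the order filtration and for the standard filtration $F_\bullet B$, in which $x$ and $\xi$ have degree $1$. The induced Poisson bracket is the usual one. In particular $B$ is a Noetherian domain.
\item Multiplicative subsets of $P\smallsetminus0$ are Ore in $B$. Inverting the discriminant gives $\dd(\hr)^W$, and inverting $P\smallsetminus 0$ gives $\dd(K)$.
\item $B$ contains a copy of $\C[\h^*]^W$, whose adjoint action on $B$ is locally nilpotent. A homogeneous element $p$ of this copy has symbol $p(\xi)$. For Coxeter groups we normalize the Dunkl operators so that $(\xi,\xi)$ corresponds to $L_0$.
\end{itemize}
If $\hh_c$ is simple, then $B$ is simple and Morita equivalent to $\hh_c$. It then has finite global dimension, because $\gr\hh_c=\C[\h\times\h^*]\#W$ does. For Coxeter groups, $\hh_c$ is simple whenever the Hecke algebra $H_W(e^{2\pi ic})$ is semisimple \cite[Theorem 3.1]{BEG}.

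\begin{definition}
Let $\bp=(p_1,\dots,p_r)$ be homogeneous elements of $\C[\h^*]^W\subset B$. A finitely generated left $B$-module $T$ is \emph{$\bp$-unipotent} if it carries commuting locally nilpotent linear operators $\theta_1,\dots,\theta_r$ with
$$\theta_i(bz)=[p_i,b]z+b\,\theta_i(z),\qquad b\in B,\ z\in T.$$
For right modules the rule is $\theta_i(zb)=\theta_i(z)b+z[p_i,b]$.
\end{definition}

Such a module is generated by a finite dimensional subspace stable under all $\theta_i$. We consider two choices of $\bp$ and of a multiplicative set $\Sigma\subset P$.
\begin{itemize}
\item[(I)] $\bp$ is a homogeneous system of parameters, and $\Sigma=P\smallsetminus0$.
\item[(II)] $W\subset O(\h)$ is a Coxeter group, $\bp=(L_0)$, and $\Sigma=\{\delta^k\}_{k\ge0}$, where $\delta\in P$ is a product of functions $(\alpha,x)+a$ with $(\alpha,\alpha)\ne0$.
\end{itemize}
This section is devoted to the following criterion.

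\begin{theorem}\label{proj}
Assume that $\hh_c$ is simple, and let $(\bp,\Sigma)$ be as in {\rm(I)} or {\rm(II)}. If $M$ is a $\bp$-unipotent right $B$-module and $M[\Sigma^{-1}]$ is projective over $B[\Sigma^{-1}]$, then $M$ is projective.
\end{theorem}

Case (II) needs a theorem of Losev, which for $W=1$ is the involutivity of characteristic varieties \cite{Ga}.

\begin{proposition}[{\cite[Theorems 1.1(1) and 1.3]{Lo}}]\label{losev}
If $B$ is simple, then the associated variety of any simple $B$-module, taken with respect to $F_\bullet B$, meets the open symplectic leaf of $(\h\times\h^*)/W$ in a nonempty coisotropic subvariety.\qed
\end{proposition}

The open leaf is the image of the locus where $W$ acts freely.

\begin{lemma}\label{vanish}
Under the assumptions of Theorem \ref{proj}, a $\bp$-unipotent left $B$-module $T$ which is $\Sigma$-torsion is zero.
\end{lemma}

\begin{proof}
Let $T_0\subset T$ be a finite dimensional generating subspace stable under all $\theta_i$.

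\emph{Case} (I). The argument is modelled on the treatment of Harish-Chandra bimodules in \cite[\S3]{BEG}. The operators $\rho_i=p_i-\theta_i$ are $B$-module endomorphisms of $T$, and they commute with each other and with all $\theta_j$. Hence $\C[\bp]T_0\subset\C[\rho]T_0$. Since $\gr B$ is finite over $P\otimes\C[\bp]$, there is a finite dimensional $B_0\subset B$ with $B=P B_0\C[\bp]$. Therefore $T=\C[\rho]\,P\,B_0T_0$. Some nonzero $f\in P$ kills the finite dimensional space $B_0T_0$, and then $f$ kills $T$. As $B$ is simple, $T=0$.

\emph{Case} (II). Filter $T$ by $F_iT=F_iB\cdot T_0$. The derivation $\ad L_0$ preserves $F_\bullet B$ and induces $2\sum\xi_i\partial/\partial x_i$ on $\gr B$. The operator $\theta_1$ preserves $F_\bullet T$, so the annihilator $I$ of $\gr T$ is stable under this derivation. Thus the zero set $Z\subset\h\times\h$ of $I$ is stable under the flow $(x,\xi)\mapsto(x+s\xi,\xi)$.

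A power of $\delta$ kills $T_0$. Hence a power of its top degree part $\prod(\alpha,x)$ lies in $I$. For $(x,\xi)\in Z$ we get $\prod(\alpha,x+s\xi)=0$ for all $s$, so one factor vanishes identically in $s$. That is,
$$Z\subset\bigcup\nolimits_\alpha Z_\alpha,\qquad Z_\alpha=\{(x,\xi)\mid(\alpha,x)=(\alpha,\xi)=0\}.$$
Suppose $T\ne0$, and apply Proposition \ref{losev} to a simple quotient of $T$. The quotient map by $W$ is \'etale and Poisson on the free locus. So $Z$ contains a nonempty irreducible locally closed coisotropic subvariety, and this lies in some $Z_\alpha$. But $\{(\alpha,\xi),(\alpha,x)\}=(\alpha,\alpha)$ is a nonzero constant, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{proj}]
Choose a finite dimensional generating subspace $V_0\subset M$ stable under all $\theta_i$. The free module $V_0\otimes B$ is unipotent for $\theta_i(z\otimes b)=\theta_iz\otimes b+z\otimes[p_i,b]$, and the surjection $V_0\otimes B\to M$ commutes with the $\theta_i$. Its kernel is again unipotent. Iterating, we obtain a free resolution $V_\bullet\otimes B\to M$ compatible with the $\theta_i$.

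The left modules $\Hom_B(V_j\otimes B,B)=B\otimes V_j^*$ are unipotent for $(\theta_i\varphi)(z)=[p_i,\varphi(z)]-\varphi(\theta_iz)$, and the differentials commute with these operators. Hence every $\Ext^j_B(M,B)$ is unipotent. For $j>0$ it is $\Sigma$-torsion, because its localization is $\Ext^j_{B[\Sigma^{-1}]}(M[\Sigma^{-1}],B[\Sigma^{-1}])=0$. So it vanishes by Lemma \ref{vanish}. A finitely generated module of finite projective dimension $j>0$ has $\Ext^j_B(M,B)\neq0$. Since $B$ has finite global dimension, $M$ is projective.
\end{proof}

\section{Locus configurations and quasi-invariants}

We return to a Coxeter group $W\subset O(\h)$ and identify $\h^*$ with $\h$. A \emph{configuration} is a finite set $\A$ of affine hyperplanes
$$H=\{t_H=0\},\qquad t_H(x)=(\alpha_H,x)+a_H,\qquad(\alpha_H,\alpha_H)=1,$$
with integers $m_H\ge1$. We require that $W$ preserve $\A$ and the multiplicities, and that no $H$ be a mirror of $W$. We call $\A$ \emph{linear} if all $a_H=0$. Put $\delta=\prod t_H^{m_H}$ and $d=\deg\delta$. A reflection of $W$ sends $\delta$ to $\pm\delta$, and $\delta$ does not vanish identically on its mirror. Thus $\delta\in P$.

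Fix $H$ and write $t=t_H$, $m=m_H$. The decomposition $\h=H\times\C\alpha_H$ gives each rational function a Laurent expansion $f=\sum f_jt^j$ with $f_j\in\C(H)$. Let $\oo_H\subset\C(\h)$ be the local ring at the generic point of $H$, and put
$$Q_H=\{f\in\oo_H\mid f_1=f_3=\dots=f_{2m-1}=0\},\qquad U_H=t^{-m}Q_H.$$
The ring $Q_H$ contains $t^{2m}\oo_H$. If an element of $Q_H$ is invertible in $\oo_H$, its inverse lies in $Q_H$. Write the operator \eqref{L} as $L=\Delta-v$.

\begin{definition}[\cite{CFV}, \cite{BC2}]
$\A$ is a \emph{locus configuration of type $W$} if $v-m_H(m_H+1)t_H^{-2}\in Q_H$ for every $H\in\A$.
\end{definition}

For any configuration define
\begin{align*}
Q&=\{q\in P\mid q\in Q_H\text{ for all }H\},\\
\da&=\{u\in B[\delta^{-1}]\mid u(U_H)\subset U_H\text{ for all }H\},\\
M&=\{u\in B[\delta^{-1}]\mid u(\oo_H)\subset U_H\text{ for all }H\}.
\end{align*}
Since $\delta^2P\subset Q$, we have $\Frac Q=K$. If $\A$ is linear, $Q$ is graded. Elements of $B$ preserve each $\oo_H$, so $M$ is a $\da$-$B$-bimodule. It is a version of the fractional ideal studied in \cite{BC2}. In the rest of this section $\A$ is a locus configuration. The arguments follow \cite{Be}, \cite{C}, \cite{BEG} and \cite{BC2}, and are included for completeness.

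\begin{lemma}\label{basic}
{\rm(i)} $\delta B\subset M\subset\delta^{-1}B$.

{\rm(ii)} Every element of $\da$ has a polynomial principal symbol.

{\rm(iii)} $\da$ contains $Q$ and $L$.
\end{lemma}

\begin{proof}
We have $\delta\oo_H\subset U_H\subset\delta^{-1}\oo_H$. So $\delta B\subset M$, and every $u\in\delta M$ preserves all $\oo_H$. The coefficients of such a $u$ lie in all $\oo_H$. Hence $\sigma(u)$ is a polynomial, and so is the symbol of an element of $B$. Induction on the order gives $u\in B$, which proves (i). For $u\in\da$ we get $\delta u^k\delta\in B$. Thus $\delta^2\sigma(u)^k$ is a polynomial for all $k$, and (ii) follows.

Clearly $Q\subset\da$. The operator $L_H=\Delta-m(m+1)t^{-2}$ acts by
$$L_H(f_jt^j)=(j+m)(j-m-1)f_jt^{j-2}+(\Delta f_j)t^j.$$
The only exponents $j$ allowed in $U_H$ for which $j-2$ is not allowed are $-m$ and $m+1$. Therefore
\begin{equation}\label{LH}
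L_H(U_H)\subset U_H.
\end{equation}
The locus condition says that $L-L_H\in Q_H$, so $L$ preserves $U_H$ too.
\end{proof}

The degree of a rational function is the degree of its numerator minus that of its denominator. For $u=\sum f_\mu\partial^\mu$ put $\deg u=\max\deg f_\mu$. Then $\deg uu'\le\deg u+\deg u'$, and $\deg[p(\partial),u]\le\deg u-1$ for a polynomial $p$. Consequently,
\begin{equation}\label{lower}
\deg(au-ub)\le\deg u-1\quad\text{if $a-p(\partial)$ and $b-p(\partial)$ have negative degree.}
\end{equation}
By Lemma \ref{basic}, nonzero elements of $\da$ have degree $\ge0$, and nonzero elements of $M$ have degree $\ge-d$.

\begin{lemma}\label{nilp}
{\rm(i)} The operator $\ad L$ is locally nilpotent on $\da$, and $\theta:u\mapsto Lu-uL_0$ is locally nilpotent on $M$.

{\rm(ii)} Let $\A$ be linear. For $q\in Q$ homogeneous of degree $k$ put
\begin{equation}\label{Lq}
L_q=\frac{1}{2^k\,k!}(\ad L)^k(q).
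\end{equation}
Then $\sigma(L_q)=q(\xi)$, and $q\mapsto L_q$ extends to an algebra embedding $Q\to\da$.
\end{lemma}

\begin{proof}
Part (i) follows from \eqref{lower} with $p(\partial)=\Delta$. The operator $\ad L$ raises the order by at most $1$ and acts on symbols by $2\sum\xi_i\partial/\partial x_i$, which gives $\sigma(L_q)$. Next, $(\ad\Delta)^kq=2^kk!\,q(\partial)$ and $\deg v\le-2$, so $L_q-q(\partial)$ has negative degree. Hence $L_qL_{q'}-L_{qq'}\in\da$ has negative degree, and so it is zero.
\end{proof}

We denote the image of this embedding by $Q^\flat$.

\section{Simplicity and Morita equivalence}

For $W=1$ we put $U=\C[\h][\delta^{-1}]\cap\bigcap_HU_H$. This is a $Q$-module lying between $\delta\C[\h]$ and $\delta^{-1}\C[\h]$. Its ring of differential operators is $\dd(U)=\{u\in\dd(K)\mid u(U)\subset U\}$, and $\dd(Q)$ is described in the same way. Our main result is

\begin{theorem}\label{morita}
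Let $\A$ be a locus configuration of type $W$, and assume that $\hh_c$ is simple.

{\rm(i)} The right $B$-module $M$ is a finitely generated projective generator, and $\da=\End_BM$. Thus $\da$ is a simple Noetherian domain, Morita equivalent to $\hh_c$.

{\rm(ii)} $\da=\{u\in\dd(K)\mid(\ad L)^ku=0\text{ for some }k\}$.

{\rm(iii)} If $W=1$, then $\da=\dd(U)$. In particular, $\dd(U)$ is simple and Morita equivalent to $\dd(\h)$.
\end{theorem}

We begin with two lemmas, which do not use simplicity of $\hh_c$.

\begin{lemma}\label{span}
The functions $u(f)$, with $u\in M$ and $f\in\oo_H$, span $U_H$.
\end{lemma}

\begin{proof}
Let $\widetilde M$ consist of all $u\in\dd(\hr)[\delta^{-1}]$ with $u(\oo_{H'})\subset U_{H'}$ for all $H'\in\A$. This is a $W$-equivariant right $\C[\hr]$-module. Since $W$ acts freely on $\hr$, it is generated by its invariants. An invariant element lands in $M$ after right multiplication by a power of the discriminant. So $\widetilde M=M\cdot\C[\hr]$. As $\C[\hr]\subset\oo_H$, we may replace $M$ by $\widetilde M$.

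The space $U_H$ is the sum of $t^m\oo_H=\delta\oo_H$ and the spaces $\C(H)t^j$ for $j=-m,-m+2,\dots,m-2$. The first summand is accounted for by $\delta\in M$. The operator $\pi=\prod_{i=1}^{2m}(1-t\partial_t/i)$ sends $f\in\oo_H$ to $f_0$ modulo $t^{2m+1}$. For $j$ as above, put $u=t^j\pi\circ(\delta/t^m)^l$. Then $u(\oo_H)+t^m\oo_H=\C(H)t^j+t^m\oo_H$. For large $l$ we also have $u(\oo_{H'})\subset\delta\oo_{H'}$ for all $H'\ne H$. Thus $u\in\widetilde M$, and the lemma follows.
\end{proof}

\begin{lemma}\label{max}
If $u\in\dd(K)$ and $(\ad L_0)^ku=0$, then $u\in B$.
\end{lemma}

\begin{proof}
We have $(\sum\xi_i\partial/\partial x_i)^k\sigma(u)=0$. If $\sigma(u)$ had a pole along an irreducible hypersurface $f(x)=0$, each application of this vector field would raise the order of the pole by one. So $\sigma(u)\in\C[\h\times\h]^W$. Subtract an element of $B$ with the same symbol and use induction on the order.
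\end{proof}

\begin{proof}[Proof of Theorem \ref{morita}]
(i) By Lemma \ref{basic}(i), $M$ is finitely generated and $M[\delta^{-1}]=B[\delta^{-1}]$. By Lemma \ref{nilp}(i), $\theta$ makes $M$ an $L_0$-unipotent module. Theorem \ref{proj}(II) shows that $M$ is projective. Its trace ideal is nonzero and $B$ is simple, so $M$ is a generator.

Localizing, we identify $\End_BM$ with $\{u\in\dd(K)\mid uM\subset M\}$. This algebra lies in $B[\delta^{-1}]$ and contains $\da$. By Lemma \ref{span} its elements preserve each $U_H$, so it equals $\da$. Now apply Morita's theorem \cite[\S3.5]{MR}.

(ii) One inclusion is Lemma \ref{nilp}(i). Put
$$N=\Hom_B(M,B)=\{w\in\dd(K)\mid wM\subset B\}\subset B\delta^{-1}.$$
This is a $B$-$\da$-bimodule whose nonzero elements have degree $\ge-d$. By \eqref{lower}, $w\mapsto L_0w-wL$ is locally nilpotent on $N$. Suppose $(\ad L)^ku=0$. By the Leibniz rule each element of $NuM$ is killed by a power of $\ad L_0$, so $NuM\subset B$ by Lemma \ref{max}. The dual basis lemma gives $MN=\da$. Hence $u\in MNuMN\subset MN=\da$.

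(iii) Clearly $\da\subset\dd(U)$. Let $u\in\dd(U)$ and $w\in uM$. Then $w(\C[\h])\subset U$, so $\delta w\in\dd(\h)$. The coefficient of $t^j$ in $w(\sum f_it^i)$ is a finite sum $\sum_iw_{ji}(f_i)$, where the $w_{ji}$ are differential operators on $H$ with rational coefficients. If the exponent $j$ is not allowed in $U_H$, then for $i\ge0$ the operator $w_{ji}$ kills all polynomials, and so is zero. Hence $w(\oo_H)\subset U_H$. Thus $uM\subset M$, and $u\in\da$ by (i).
\end{proof}

\begin{remark}
The operator of Sergeev and Veselov \cite{SV},
$$\sum_{i=1}^r\partial_{x_i}^2+k\sum_{j=1}^s\partial_{y_j}^2-\sum_{i<i'}\frac{2k(k+1)}{(x_i-x_{i'})^2}-\sum_{j<j'}\frac{2(k^{-1}+1)}{(y_j-y_{j'})^2}-\sum_{i,j}\frac{2(k+1)}{(x_i-y_j)^2},$$
comes from a locus configuration of type $S_r\times S_s$. For every $k\in\C\smallsetminus\mathbb{Q}$, its algebra $\da$ is therefore simple and Morita equivalent to $\hh_k(S_r,\C^r)\otimes\hh_{1/k}(S_s,\C^s)$. The theorem applies in the same way to the other families listed in \cite{BC2}.
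\end{remark}

\section{The $Q\otimes Q^\flat$-module structure on differential operators}

Let $Q$ act on $\da$ by left multiplication and $Q^\flat$ by right multiplication. For $x\in\h$, let $\mm_x\subset Q$ be the ideal of functions vanishing at $x$, and let $\mm_x^\flat\subset Q^\flat$ be its image.

\begin{theorem}\label{bimod}
Let $\A$ be a linear locus configuration of type $W$. Assume that $\hh_c$ is simple and that $Q$ is finitely generated (see Proposition \ref{fg}).

{\rm(i)} The algebra $\da$ is generated by $Q$ and $Q^\flat$, and even by $Q$ and $L$.

{\rm(ii)} $\da$ is a maximal Cohen--Macaulay $Q\otimes Q^\flat$-module of rank $|W|$.

{\rm(iii)} If $W=1$, then $U$ is a maximal Cohen--Macaulay $Q$-module. Moreover, with $r(x)=\dim U/\mm_xU$, one has
$$\dim\da/(\mm_x\da+\da\mm_y^\flat)=r(x)\,r(y),\qquad x,y\in\h.$$
\end{theorem}

Most of this follows from a general statement, in which $W$ may be any complex reflection group. The proof of its first part adapts an argument of Levasseur and Stafford \cite{LS}, and the proof of the second adapts one of Van den Bergh \cite[Theorem 6.2.5]{VdB}.

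\begin{proposition}\label{general}
Let $E\subset\dd(K)$ be a simple subalgebra whose elements have polynomial principal symbols. Suppose that $E$ contains
\begin{itemize}
\item a subalgebra $Q'\subset P$ such that $P$ is finite over $Q'$ and $\Frac Q'=K$;
\item commuting operators $L_1,\dots,L_n$ whose principal symbols $p_i(\xi)$ form a homogeneous system of parameters of $\C[\h^*]$.
\end{itemize}
Let $A\subset Q'$ be a Noether normalization and $C=\C[L_1,\dots,L_n]$.

{\rm(i)} The algebra $E$ is generated by $Q'$ and $C$.

{\rm(ii)} $E$ is a finitely generated projective $A\otimes C$-module. Any left $E$-module that is finitely generated over $Q'$ is projective over $A$.
\end{proposition}

\begin{proof}
The space $\gr E$ is a submodule of the finite $A[p_1,\dots,p_n]$-module $\C[\h\times\h^*]$. Lifting generators, we find $u_1,\dots,u_s\in E$ with
\begin{equation}\label{fin}
E=\sum\nolimits_jA\,u_j\,C=\sum\nolimits_jC\,u_j\,A.
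\end{equation}

(i) Let $E'$ be the subalgebra generated by $Q'$ and $C$, and put $d_i=\deg p_i$. The iterated commutator of $L_i$ with $q_1,\dots,q_{d_i-1}\in Q'$ has order at most one. Its first order symbol is the derivative of $p_i$ along $dq_1,\dots,dq_{d_i-1}$. At a generic point the differentials of elements of $Q'$ span $\h^*$. The derivatives of order $d_i-1$ of the $p_i$ together span all linear forms in $\xi$, since by Euler's formula a common zero of them is a common zero of the $p_i$. So $E'$ contains $n$ first order operators whose symbols form a $K$-basis of $\mathrm{Der}\,K$. Ordered monomials in these operators form a basis of $\dd(K)$ over $K$, on either side.

Clearing denominators, we find nonzero $f,g\in Q'$ with $fu_j\in E'$ and $u_jg\in E'$ for all $j$. By \eqref{fin}, $fE\subset E'$ and $Eg\subset E'$. Since $E$ is simple, $E=EgfE\subset E'$.

(ii) We treat both claims at once. Let $X$ be $E$, with $\Lambda=A\otimes C$, or the given module, with $\Lambda=A$. Then $X$ is finitely generated over the polynomial ring $\Lambda$, and $\Frac A\otimes_AX$ is free over $\Frac A\otimes_A\Lambda$. In the second case this is obvious. In the first, $\Frac A\otimes_AE=\dd(K)$ by the above, and the polynomial $K$-algebra $\gr\dd(K)$ is free over $K[p_1,\dots,p_n]$.

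Suppose that $X$ is not projective. Let $\pp\subset\Lambda$ be minimal among the primes at which $X$ is not free, and let $h$ be its height. By the previous paragraph, $\pp$ contains a nonzero $f\in A$. By minimality, the modules $\Ext^j_{\Lambda_\pp}(X_\pp,\Lambda_\pp)$ with $j>0$ have finite length. By local duality, so do the local cohomology modules $\mathrm{H}^i_\pp(X_\pp)$ with $i<h$. A power of $f$ therefore kills them.

Elements of $E$ act on $X$ by differential operators over $\Lambda$, and differential operators extend uniquely to localizations. So $E$ acts on the \v Cech complex computing $\mathrm{H}^i_\pp(X_\pp)$, extending the action of $A$. As $E$ is simple, $\mathrm{H}^i_\pp(X_\pp)=0$ for $i<h$. Thus $X_\pp$ has depth $h$ over the regular local ring $\Lambda_\pp$, and so is free. This is a contradiction.
\end{proof}

In the next two lemmas we keep the hypotheses of Theorem \ref{bimod} and assume $W=1$. By Proposition \ref{fg}, the map $\h\to\Spec Q$ is finite and bijective.

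\begin{lemma}\label{fibre}
Let $X,X'$ be left $\da$-modules that are finitely generated over $Q$. Then
$$\dim X/\mm_xX=r(x)\rk_QX,\qquad\dim\Hom_{\da}(X,X')\le\rk_QX\cdot\rk_QX'.$$
\end{lemma}

\begin{proof}
By Morita equivalence, $X=M\otimes_{\dd(\h)}Y$ with $Y=N\otimes_{\da}X$. Choose finite generating sets, so that $N=\sum w_i\da$ and $X=\sum Qz_j$. Then $Y=\sum w_iQ\otimes z_j$. The operators in $w_iQ$ have bounded order, and the operators of bounded order in $N\subset\dd(\h)\delta^{-1}$ form a finitely generated left $\C[\h]$-module. So $Y$ is finitely generated over $\C[\h]$. Hence it is a vector bundle with a flat connection.

Each $q\in\mm_x$ acts locally nilpotently on the right $\dd(\h)$-module $M/\mm_xM$, because $\ad q$ is locally nilpotent on $M$. So this finitely generated module is supported at $x$. By Kashiwara's theorem it is a direct sum of finitely many, say $\nu(x)$, copies of $\dd(\h)/I_x\dd(\h)$, where $I_x\subset\C[\h]$ is the ideal of $x$. Therefore
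$$\dim X/\mm_xX=\dim\,(M/\mm_xM)\otimes_{\dd(\h)}Y=\nu(x)\rk Y.$$
Take $X=U$. For generic $x$ the left side is $1$, so the corresponding $Y$ has rank one, and $\nu=r$. For arbitrary $X$, a generic $x$ now gives $\rk Y=\rk_QX$. This proves the first formula. The second holds because a morphism of flat connections is determined by its value at one point.
\end{proof}

\begin{lemma}\label{fourier}
There is an anti-automorphism of $\da$ exchanging $q$ and $L_q$ for all $q\in Q$.
\end{lemma}

\begin{proof}
As in \cite{BEG}, we use an $\mathfrak{sl}_2$-action. The locally nilpotent derivations $e=\frac12\ad L$ and $f=-\frac12\ad(x,x)$ of $\da$ generate a copy of $\mathfrak{sl}_2$, with $[e,f]=-\ad\sum x_i\partial_i$. A homogeneous $q\in Q$ of degree $k$ is a lowest weight vector of weight $-k$, and $L_q=e^kq/k!$. So the automorphism $\Phi=\exp(e)\exp(-f)\exp(e)$ satisfies $\Phi(q)=L_q$ and $\Phi(L_q)=(-1)^kq$.

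The formal adjoint $u\mapsto u^*$ fixes $L$, and so preserves $\da$ by Theorem \ref{morita}(ii). It fixes $q$, and $L_q^*=(-1)^kL_q$ by \eqref{Lq}. The map $u\mapsto\Phi(u^*)$ has the required properties.
\end{proof}

\begin{proof}[Proof of Theorem \ref{bimod}]
By Proposition \ref{fg}, $P$ is finite over $Q$. Choose a homogeneous system of parameters $q_1,\dots,q_n\in Q$. By Theorem \ref{morita} and Lemmas \ref{basic} and \ref{nilp}, Proposition \ref{general} applies with $E=\da$, $Q'=Q$, $A=\C[q_1,\dots,q_n]$ and $L_i=L_{q_i}$. Together with \eqref{Lq}, it gives (i) and both Cohen--Macaulay statements. Passing to symbols, we see that the rank of $\da$ over $A\otimes C$ is
$$[\C(\h\times\h)^W:\Frac(A\otimes A)]=|W|\cdot[K:\Frac A]^2.$$
So its rank over $Q\otimes Q^\flat$ is $|W|$.

Now let $W=1$, and put $\rho(y)=\rk_Q(\da/\da\mm_y^\flat)$. By Lemma \ref{fibre}, the fibre of $\da$ at $(x,y)$ has dimension $r(x)\rho(y)$. By Lemma \ref{fourier}, this number is symmetric in $x$ and $y$. Since $r$ is positive, $\rho$ is a constant multiple of $r$. The generic fibre has dimension one, so
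\begin{equation}\label{rho}
\rk_Q(\da/\da\mm_y^\flat)=r(y).
\end{equation}
This completes the proof of (iii).
\end{proof}

\section{Gorenstein algebras of quasi-invariants}

In this section $W=1$, and $\A$ is an \emph{arbitrary} linear configuration. The locus condition is not assumed.

A \emph{Baker--Akhiezer function} for $\A$ is a function $\phi(x,\lambda)=F(x,\lambda)e^{(x,\lambda)}$, where $F$ is a polynomial with highest term $\delta(x)\delta(\lambda)$, such that the normal derivatives of $\phi$ in $x$ of orders $1,3,\dots,2m_H-1$ vanish on each $H$. We recall what is known about it from \cite{CV}, \cite{VSC}, \cite{CFV}; see also \cite[Theorem 1.2]{FJ}. It exists if and only if $\A$ is a locus configuration and
\begin{equation}\label{BA}
\sum_{H'\ne H}\frac{m_{H'}\,(\alpha_H,\alpha_{H'})^{2j-1}}{(\alpha_{H'},x)^{2j-1}}=0\quad\text{on }H,\qquad H\in\A,\quad1\le j\le m_H.
\end{equation}
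It is then unique, so that $\phi(sx,\lambda)=\phi(x,s\lambda)$. Finally, \eqref{Lq} is Berest's formula \cite{Be} for its quantum integrals: one has $L_q(\delta^{-1}\phi)=q(\lambda)\delta^{-1}\phi$ for $q\in Q$, where $\delta=\delta(x)$.

\begin{theorem}\label{gor}
The following conditions are equivalent.
\begin{itemize}
\item[\rm(a)] $Q$ is a (Noetherian) Gorenstein ring.
\item[\rm(b)] The equations \eqref{BA} hold.
\item[\rm(c)] $\A$ has a Baker--Akhiezer function $\phi$.
\item[\rm(d)] $\A$ is a locus configuration, $Q$ is finitely generated, and $\da$ is projective over $Q\otimes Q^\flat$.
\end{itemize}
If they hold, then $\phi(0,0)\ne0$ and $\dd(Q)=\delta\da\delta^{-1}$. Thus $\dd(Q)$ is simple, Morita equivalent to $\dd(\h)$, generated by $Q$ and $\delta Q^\flat\delta^{-1}$, and projective of rank one over their tensor product.
\end{theorem}

Put $\delta_H=\delta/t_H^{m_H}$. The sum in \eqref{BA} is $2j-1$ times the coefficient of $t_H^{2j-1}$ in $\log\delta_H$. So, for any integer $k\ne0$,
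\begin{equation}\label{log}
\eqref{BA}\text{ holds}\iff\delta_H^{\,k}\in Q_H\text{ for all }H.
\end{equation}

\begin{lemma}\label{balocus}
If \eqref{BA} holds, then $\A$ is a locus configuration, $U=\delta^{-1}Q$, and $Q$ is finitely generated.
\end{lemma}

\begin{proof}
By \eqref{log}, $U_H=\delta^{-1}Q_H$ for all $H$, so $U=\delta^{-1}Q$. A direct computation gives
$$\delta\,\Delta(\delta^{-1})=v+\sum_{H\ne H'}\frac{m_Hm_{H'}(\alpha_H,\alpha_{H'})}{t_Ht_{H'}}.$$
The last sum has at most simple poles, and its residues vanish by \eqref{BA} with $j=1$. It is homogeneous of degree $-2$, so it is zero. Now \eqref{LH}, which holds for any configuration, gives
$$v-m_H(m_H+1)t_H^{-2}=\delta\,L_H(\delta^{-1})\in\delta U_H=Q_H.$$
This is the locus condition.

By Theorem \ref{morita}, the algebra $\dd(Q)=\delta\da\delta^{-1}$ is simple. We deduce that $Q$ separates points, in the spirit of \cite[\S9]{BEG}. Write $1=\sum u_i\delta^2w_i$ in $\dd(Q)$, and put $f_i=w_i(1)$. The operators $u_i\delta^2$ map $\C[\h]$ into $Q$, so they have polynomial coefficients. Given $x\ne y$, choose polynomials $g_i$ that agree with $f_i$ to high order at $x$ and vanish to high order at $y$. Then $\sum u_i(\delta^2g_i)\in Q$ equals $1$ at $x$ and $0$ at $y$. By Proposition \ref{fg}, $Q$ is finitely generated.
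\end{proof}

For $k=1,2$ put $U^{(k)}=\C[\h][\delta^{-1}]\cap\bigcap_Ht_H^{-km_H}Q_H$. Thus $U^{(1)}=U$.

\begin{lemma}\label{canon}
Let $Q$ be finitely generated.

{\rm(i)} $U^{(2)}$ is a canonical module of $Q$.

{\rm(ii)} For $k=1,2$, the $Q$-module $U^{(k)}$ is cyclic if and only if \eqref{BA} holds.
\end{lemma}

\begin{proof}
By Proposition \ref{fg}, $\h\to\Spec Q$ is a homeomorphism. It is an isomorphism where $\delta\ne0$. Let $\pp\subset Q$ be the prime corresponding to $H$. Any polynomial $g$ not divisible by $t_H$ divides some $s\in Q\smallsetminus\pp$, since the image of $\{g=0\}$ is closed and does not contain $\pp$. Given $f\in Q_H$, take for $g$ the denominator of $f$ times $\delta_H^2$. Then $sf\in Q$. This shows that $Q_\pp=Q_H$. In the same way, $U^{(k)}_\pp=t_H^{-km_H}Q_H$.

(i) The canonical module of a variety is realized inside the rational top degree forms as the module of regular differential forms \cite{KW}. Its stalks depend only on the local rings. It satisfies Serre's condition $S_2$, so it is the intersection of its stalks in codimension one. Now $Q_H$ is also the local ring of $H\times\Spec\C[t^2,t^{2m+1}]$ at the generic point of $\{t=0\}$. The canonical module of this hypersurface is generated by $t^{-2m}dx$, where $dx$ is a constant volume form on $\h$. Hence $\omega_Q=U^{(2)}dx$.

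(ii) If \eqref{BA} holds, then $U^{(k)}=\delta^{-k}Q$ by \eqref{log}. Conversely, let $U^{(k)}=Qf$. Localizing in codimension one, we see that $f$ has a pole of order exactly $km_H$ along each $H$, and no other zeros or poles. So $f$ is proportional to $\delta^{-k}$. Then $\delta_H^{-k}\in Q_H$, and \eqref{log} applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{gor}]
Assume (b). Lemma \ref{balocus} and the existence criterion recalled above give (c). The same lemma shows that Theorem \ref{bimod} applies, with $U\simeq Q$. So $Q$ is Cohen--Macaulay. Its canonical module is free by Lemma \ref{canon}, which gives (a). Also $r\equiv1$, so all fibres of the finitely generated module $\da$ over the domain $Q\otimes Q^\flat$ have dimension one. This gives (d).

Conversely, (c) implies (b) by the existence criterion. Under (a), $Q$ is finitely generated by Proposition \ref{fg}, and the graded module $U^{(2)}$ is invertible, hence cyclic. Under (d) we have $r(0)=1$ by Theorem \ref{bimod}, so the graded module $U$ is cyclic. In both cases Lemma \ref{canon}(ii) gives (b).

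The assertions about $\dd(Q)$ follow from $U=\delta^{-1}Q$ and Theorems \ref{morita} and \ref{bimod}. It remains to prove that $\phi(0,0)\neq0$. Consider
$$U^0=\{f\in U\mid\mm_0^\flat f=0\}=\Hom_{\da}(\da/\da\mm_0^\flat,\,U).$$
By Lemma \ref{fibre} and \eqref{rho}, $\dim U^0\le1$. The operators in $\mm_0^\flat$ lower degrees, and $\delta^{-1}$ has the lowest degree in $U$. So $U^0=\C\delta^{-1}$.

Expand $\phi=\sum_\mu\phi_\mu(x)\lambda^\mu$. Here $\phi_\mu\in Q$ is homogeneous of degree $|\mu|$. Choose $\mu$ with $\phi_\mu\ne0$ and $|\mu|$ minimal. The equations $L_q(\delta^{-1}\phi)=q(\lambda)\delta^{-1}\phi$ show that $\delta^{-1}\phi_\mu\in U^0$. Hence $\phi_\mu$ is a nonzero constant, and $\mu=0$.
\end{proof}

\begin{corollary}
The algebra $Q$ is Gorenstein if and only if, for every subspace $Y\subset\h$ of codimension two, the configuration $\{H\in\A\mid H\supset Y\}$ has Gorenstein quasi-invariants.
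\end{corollary}

\begin{proof}
Group the terms of \eqref{BA} according to $Y=H\cap H'$. Each group is a constant multiple of $\ell_Y^{1-2j}$, where $\ell_Y$ is a linear equation of $Y$ in $H$. These functions are linearly independent, so \eqref{BA} holds if and only if each group vanishes.
\end{proof}

\begin{remark}
Let $\A$ be the set of mirrors of a Coxeter group $G$, with invariant multiplicities. Then $\delta_H$ is invariant under the reflection in $H$, so \eqref{BA} holds. Theorem \ref{gor} thus contains the theorem of \cite{BEG} and the Gorenstein theorem of \cite{EG2}. Theorem \ref{morita}(ii), together with Lemma \ref{max} for $G$, also gives the isomorphism $\dd(Q)^G\simeq\e\hh_m(G)\e$ of \cite{BEG}.
\end{remark}

\section{General shift operators}

A complex reflection group has in general no invariant Laplacian. Case (I) of Theorem \ref{proj} lets us use a full set of commuting operators instead, with no assumption on their singularities.

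\begin{theorem}\label{darboux}
Let $W$ be a finite complex reflection group such that $\hh_c$ is simple. Let $p_1,\dots,p_n$ be a homogeneous system of parameters in $\C[\h^*]^W\subset B$. Suppose that $L_1,\dots,L_n\in\dd(K)$ satisfy $L_iS=Sp_i$ for some nonzero $S\in\dd(K)$. Then the algebra
$$E=\{u\in\dd(K)\mid\text{each }\ad L_i\text{ is nilpotent on }u\}$$
is simple and Morita equivalent to $\hh_c$, and its elements have polynomial principal symbols. If $P$ is finite and birational over a subalgebra $Q'\subset E\cap P$, then the conclusions of Proposition \ref{general} hold for $E$.
\end{theorem}

\begin{proof}
The $L_i$ commute, since $\dd(K)$ is a domain. For commuting $n$-tuples $\mathbf a$ and $\mathbf b$, let $\Nil(\mathbf a,\mathbf b)$ be the set of $u\in\dd(K)$ killed by a power of each map $\ad_{a_i,b_i}:u\mapsto a_iu-ub_i$. The Leibniz rule gives $\Nil(\mathbf a,\mathbf b)\Nil(\mathbf b,\mathbf c)\subset\Nil(\mathbf a,\mathbf c)$. The left $B$-module $\Nil(\bp,\bp)/B$ is a union of $\bp$-unipotent modules that are torsion over $P$. So $\Nil(\bp,\bp)=B$ by Lemma \ref{vanish}.

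Put $M'=\Nil(\bL,\bp)$ and $N'=\Nil(\bp,\bL)$. We show that both contain nonzero functions, following \cite[Lemma 4.1]{BC2}. Choose $0\ne f\in P$ with $fS\in B$. Then $\ad_{p_i,L_i}^k(f)\,S=(\ad p_i)^k(fS)$ vanishes for large $k$, so $f\in N'$. The commuting locally nilpotent maps $\ad_{p_i,L_i}$ have a common null vector $0\ne S'\in N'$. Choose $0\ne g\in P$ with $S'g\in B$. The same argument shows that $g\in M'$.

Thus $gB\subset M'\subset f^{-1}B$. So $M'$ is a finitely generated right $B$-module whose localization at $P\smallsetminus0$ is $\dd(K)$. The maps $\ad_{L_i,p_i}$ make it $\bp$-unipotent. By Theorem \ref{proj}(I) it is projective, and it is a generator because $B$ is simple.

Clearly $EM'\subset M'$. Conversely, if $uM'\subset M'$, then $uS\in M'$, and the identity $(\ad L_i)^k(u)\,S=\ad_{L_i,p_i}^k(uS)$ shows that $u\in E$. Hence $E=\End_BM'$ is Morita equivalent to $B$. Finally $fEg\subset B$, which gives polynomial symbols as in Lemma \ref{basic}(ii). Since $\sigma(L_i)=p_i(\xi)$, the last assertion follows.
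\end{proof}

\begin{remark}
Let $Q_k$ be the module of quasi-invariants of a complex reflection group $G$. By \cite{BC1}, the Calogero--Moser operators $L_i$ of $G$ preserve $Q_k$, and a shift operator intertwines them with the $p_i(\partial)$. Apply Theorem \ref{darboux} with $W=1$. The space $Q_k\subset\C[\h]$ contains a nonzero ideal $I$, so $\dd(Q_k)$ has polynomial symbols, and \eqref{lower} gives $\dd(Q_k)\subset E$. Proposition \ref{general}(i), with $Q'=\C[\h]^G+I$, gives equality. This recovers \cite[Theorem 1.2]{BC1} from the existence of shift operators. It also shows that $\dd(Q_k)$ is projective over $\C[\h]^G\otimes\C[\h^*]^G$.
\end{remark}

\section{Appendix: Finite generation of quasi-invariants}

Let $\A$ be any linear configuration. Put $\widetilde Q=\C[\h]\cap\bigcap_HQ_H$, so that $Q=\widetilde Q^W$. A \emph{flat} is an intersection of hyperplanes of $\A$; we count $\h$ as a flat.

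\begin{proposition}\label{fg}
The following conditions are equivalent.
\begin{itemize}
\item[\rm(a)] $Q$ is Noetherian.
\item[\rm(b)] $Q$ is finitely generated and $P$ is finite over $Q$.
\item[\rm(c)] The bilinear form is nondegenerate on every flat.
\item[\rm(d)] $\widetilde Q$ separates the points of $\h$.
\end{itemize}
\end{proposition}

\begin{proof}
(a)$\Leftrightarrow$(b). The $Q$-module $P$ is isomorphic to the ideal $\delta^2P\subset Q$. So (a) makes $P$ finite over $Q$, and then $Q$ is finitely generated by the Artin--Tate lemma. The converse is clear.

(b)$\Rightarrow$(c). Let $0\ne x\in Y\cap Y^\perp$ for a flat $Y$. Then $x$ is a linear combination of normals to hyperplanes containing $x$. So the derivative of any $q\in Q$ at $x$ in the direction $x$ is zero. By Euler's formula, all homogeneous $q\in Q$ of positive degree vanish on $\C x$. This contradicts finiteness.

(d)$\Rightarrow$(b). The homogeneous elements of positive degree in $\widetilde Q$ vanish simultaneously only at $0$. So $\C[\h]$ is finite over $\widetilde Q$, by the graded Nakayama lemma. Then $\widetilde Q$ is finitely generated, and it is finite over the finitely generated algebra $\widetilde Q^W$.

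(c)$\Rightarrow$(d). For a flat $Y$, let $I_Y\subset\C[\h]$ be its ideal and $\pi_Y$ the orthogonal projection onto it. Call a polynomial $q$ \emph{$(i,l)$-good} if $q-q\circ\pi_Y\in I_Y^l$ for all flats $Y$ of dimension $\le i$. If $l\ge2\max m_H$, an $(n-1,l)$-good polynomial lies in $\widetilde Q$.

\smallskip\noindent
{\bf Claim.} \emph{Given $i$ and $l\ge1$, there is $l'\ge l$ such that every $(i-1,l')$-good polynomial $q$ agrees with some $(i,l)$-good polynomial on all flats of dimension $\le i$.}
\smallskip

For a flat $Y$ of dimension $i$, let $J_Y$ be the intersection of the ideals $I_Z^l$ over all flats $Z\ne Y$ of dimension $\le i$. The zero set of $I_Y^l+J_Y$ is the union of the flats $Z\subsetneq Y$. So each primary component of this ideal contains a power of $I_Z$ for some such $Z$. We can therefore choose $l'\geq l$ so that
$$\bigcap\nolimits_{Z\subsetneq Y}I_Z^{l'}\subset I_Y^l+J_Y\qquad\text{for all flats $Y$ of dimension }i.$$
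Let $q$ be $(i-1,l')$-good and $Z\subsetneq Y$. Composition with $\pi_Y$ preserves $I_Z$, and $\pi_Z\pi_Y=\pi_Z$. So $q$ and $q\circ\pi_Y$ are both congruent to $q\circ\pi_Z$ modulo $I_Z^{l'}$. Hence there is $h_Y\in J_Y$ with $h_Y\equiv q\circ\pi_Y-q$ modulo $I_Y^l$. Each $h_Y$ vanishes on all flats of dimension $\le i$, including $Y$. The polynomial $q+\sum_Yh_Y$ is $(i,l)$-good, which proves the Claim.

Now let $x\ne y$, and let $j$ be the dimension of the smallest flat containing $x$. Exchanging $x$ and $y$ if necessary, we may assume that $y$ lies on a flat of dimension $\le j$. Choose a polynomial $f$ with $f(x)=1$ that vanishes at $y$ and on all flats of dimension $<j$. Then $f^l$ is $(j-1,l)$-good for every $l$. Take $l$ large and apply the Claim for $i=j,\dots,n-1$. We obtain $q\in\widetilde Q$ with $q(x)=1$ and $q(y)=0$.
\end{proof}

\end{document}
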